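\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pd}{p_{\mathrm d}}
\newcommand{\pin}{p_{\mathrm i}}
\newcommand{\ps}{p_{\mathrm s}}

\begin{document}
\title{Polar Codes for Insertions, Deletions,\\ and Substitutions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Pfister and Tal says that polar codes with guard bands reach the
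information rate of any regular hidden-Markov input on the binary insertion
deletion substitution channel, with error probability roughly exponential in
the cube root of the blocklength. We give a short, self-contained proof with
the same rate, complexities, and error bound. Our receiver finds each guard
band with a sliding window and keeps a piece of fixed length from the interior
of the next block's output. With high probability, these pieces coincide with
the outputs of independent uses of a single channel. Polarization is then
needed only across blocks, where there is no memory.
\end{abstract}

\section{Introduction}
An insertion deletion substitution (IDS) channel replaces each input bit by a
short random string and concatenates the results. The receiver therefore does
not know which input produced a given output symbol. Dobrushin~\cite{Dob}
proved the coding theorem for such channels, and Davey and MacKay~\cite{DM}
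decoded them on a trellis. For the deletion channel, Tal, Pfister, Fazeli, and
Vardy~\cite{TPFV} reached the information rate by cutting a polar codeword into
blocks and separating these by guard bands. Arava and Tal~\cite{AT} later
reduced the error probability, at a higher decoding cost.

Pfister and Tal~\cite{PT} extended the construction of~\cite{TPFV} to the IDS
channel. They parse the output recursively, using random dithers, and couple
this parser to a genie who returns each block's output padded with noisy
zeros. The padded channel then needs a trellis, a weak polarization theorem
inside a block, and strong polarization across blocks. The coupling is outlined
in~\cite{PT}, and the later steps are referred to the methods of~\cite{TPFV}.

Concatenation offers another route~\cite{Rub,PLW}. At a fixed gap to capacity,
Pernice, Li, and Wootters~\cite{PLW} obtain better error and complexity bounds
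for repeat channels, and they outline an extension to IDS channels. Their codes
are not polar codes, and their proof rests on Dobrushin's theorem and on outer
codes for worst-case insertions and deletions.

We keep the polar code and the guard bands of~\cite{PT}, and shorten the proof
through three observations.
\begin{enumerate}
\item A search window that advances \emph{one symbol at a time} stops at a
place that does not depend on where it started. So the parser needs no dither,
no coupling, and no recursion.
\item If the receiver cuts \emph{inside} the output of a block, the guard band
affects the retained piece only through one independent integer offset. So
there is no padding to describe, and the right end of the block need not be
found.
\item Given the earlier bits of each block, the next bits of the different
blocks form a memoryless source. By the chain rule, polarizing these sources
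gives the full rate. So no polarization theorem for channels with memory is
needed.
\end{enumerate}

Several ingredients come from earlier work. The majority test on a window and
the comparison with a genie are from~\cite{PT}. Rubinstein~\cite{Rub} realigns
sequentially at a transition inside each buffer, on deletion and Poisson repeat
channels. The third observation is the principle of multistage decoding, used
for channels with memory in~\cite{SPS}. Wu, Swernofsky, and Wang~\cite{WSW},
building on~\cite{WG}, apply it with polar codes to IDS strands that are
received separately, and evaluate it by simulation. Our input shaping is that
of Honda and Yamamoto~\cite{HY}, and our trellis recursion is that
of~\cite{WLH,TPFV}. What we add is the parser, and the proof that it allows.

The following is Theorem~1 of~\cite{PT}. Its hypothesis on the channel is the
standing assumption~(2) of that paper.

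\begin{theo}\label{theo:main}
Let the binary IDS channel satisfy $1-\pd-2\ps>0$. For every regular
hidden-Markov input process and every $\nu\in(0,1/3]$, there is a sequence of
polar codes with guard bands, of blocklengths $\Lambda\to\infty$, with the
following properties. The rate tends to the mutual information rate of the
process over the channel. Encoding takes $O(\Lambda\log\Lambda)$ operations and
decoding takes $O(\Lambda^{1+3\nu})$. For each $\nu'\in(0,\nu)$, the error
probability is at most $2^{-\Lambda^{\nu'}}$ once $\Lambda$ is large enough.
\end{theo}

The proof covers the encoder of~\cite{PT}, up to the choice of information set
and one extra guard band at the start. It replaces the parser of~\cite{PT}, and
makes no claim about that parser. As usual for polar codes, the message is
uniform, complexity counts arithmetic operations on reals, and the description
of the code is prepared in advance. Here this description consists of the
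information set, the shaping thresholds, and the distribution of the offset.
Besides basic information theory and Hoeffding's inequality, we import two
results, both about independent bits: Ar\i kan's successive cancellation (SC)
algorithm, and the rate of polarization of the erasure channel.

Section~\ref{sec:channels} introduces the IDS channel and a cropped version of
it. Section~\ref{sec:encoding} gives the encoder. Section~\ref{sec:decoding}
gives the decoder and shows that its parser agrees with a genie.
Section~\ref{sec:proof} proves Theorem~\ref{theo:main}. A lemma on memoryless
sources is proved in the Appendix.

\section{Channel models}\label{sec:channels}
We write $\odot$ for concatenation and $|\vy|$ for the length of $\vy$. Two
integers tend to infinity throughout: a block size $N_0=2^{n_0}$ and a guard
length $\ell=o(N_0)$. All lemmas are meant for large values of these, and
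implied constants depend only on the channel and the input process.

\subsection{The IDS channel}
Each input bit $x$ is independently replaced by a string $y$ with law $p(y|x)$.
This string is empty with probability $\pd$, is $\bar x$ with probability
$\ps$, is $0x$ or $1x$ with probability $\pin/2$ each, and is $x$ otherwise.
Its expected length, and its expected number of symbols $x$ minus symbols
$\bar x$, are
\[
 \beta=1-\pd+\pin\in(0,2],\qquad \mu=1-\pd-2\ps>0 .
\]

The input process is generated by a stationary finite-state chain with state
law $\pi$. From state $s$, it moves to $s'$ and emits $x$ with probability
$P(s',x|s)$. Let $a_k$ be the mutual information between $k$ consecutive inputs
and their output. Revealing where the output of the first $j$ inputs ends shows
that $a_{j+k}\le a_j+a_k$. Hence the information rate $I_\infty=\lim a_k/k$
exists.

Put $t=\beta\ell/4$ and $h=\lfloor t\rfloor$. A \emph{window} is a string of
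$h$ consecutive output symbols. We call a transmission \emph{typical} if the
following hold.
\begin{itemize}
\item[(T1)] Every interval of $k\le N_0+2\ell$ inputs produces between
$\beta k-t$ and $\beta k+t$ symbols.
\item[(T2)] Every window that comes entirely from a run of inputs equal to $x$
has a strict majority of symbols $x$.
\end{itemize}

\begin{lemm}\label{lemm:typical}
There is a constant $c>0$ such that, for every input of length $\Lambda$, the
transmission is atypical with probability at most
$3\Lambda^2e^{-c\ell^2/N_0}$.
\end{lemm}
\begin{IEEEproof}
An output length is a sum of independent terms in $[0,2]$. By Hoeffding's
inequality, a given interval violates (T1) with probability at most
$2e^{-t^2/(2N_0+4\ell)}$.

A window as in (T2) consists of the whole output of some interval of $k$ inputs
$x$, and at most one more symbol at each end. Thus $k\ge h/2-1$. If (T2) fails,
the output of this interval has at most two more symbols $x$ than $\bar x$.
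This difference is a sum of $k$ independent terms in $[-2,2]$, each of mean
$\mu$. For a given interval, Hoeffding's inequality bounds the probability by
$e^{-(\mu k-2)^2/(8k)}=e^{-\Omega(\ell)}$. Now use $\ell\ge\ell^2/N_0$ and sum
over the at most $\Lambda^2$ intervals.
\end{IEEEproof}

\subsection{The cropped IDS channel}\label{subsec:cropped}
Call a window \emph{flagged} if it has a strict majority of zeros. Let $\vD$ be
the IDS output for the input $1^\ell0^\ell$. Let $R$ be the number of symbols
of $\vD$ that follow its first flagged window, with $R=0$ if it has none. The
\emph{offset} is
\[
 \Delta=4\ell-R\in\{0,1,\dots,4\ell\}.
\]
On an input of length $N_0$, the cropped channel draws the IDS output $\vY$ and
an independent offset $\Delta$. It returns
\[
 \vY^\star=(Y_{\Delta+1},\dots,Y_{\Delta+m}),\qquad
 m=\lfloor\beta N_0\rfloor-5\ell ,
\]
cut short if $\vY$ ends earlier. Let $\vX$ denote $N_0$ consecutive symbols of
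the input process. Cropping loses little information about $\vX$.

\begin{lemm}\label{lemm:info}
$I(\vX;\vY^\star)\ge N_0I_\infty-o(N_0)$.
\end{lemm}
\begin{IEEEproof}
The number $K$ of discarded symbols is at most $\max\{\Delta,|\vY|-m\}$. Since
$|\vY|$ has mean $\beta N_0$ and variance at most $N_0$, we get
$\E K\le5\ell+1+\sqrt{N_0}$. To recover $\vY$ from $\vY^\star$, it is enough to
know the lengths of the two discarded ends and their $K$ bits. Therefore
\[
 H(\vY|\vY^\star)\le2\log_2(2N_0+1)+\E K=o(N_0).
\]
Finally, $I(\vX;\vY^\star)\ge I(\vX;\vY)-H(\vY|\vY^\star)$.
\end{IEEEproof}

The Ar\i kan transform is the bijection of $\{0,1\}^{2^k}$ defined by
$\cA_0(x)=x$ and $\cA_k(\vx)=\cA_{k-1}(\vx^-)\odot\cA_{k-1}(\vx^+)$, where
\[
 \vx^-=(x_1\oplus x_2,\,x_3\oplus x_4,\dots),\qquad \vx^+=(x_2,x_4,\dots).
\]
Let $\vV=\cA_{n_0}(\vX)$, and write $V^j=(V_1,\dots,V_j)$.

\begin{lemm}\label{lemm:trellis}
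Let $|\vy^\star|=m$, and let the bits $v_1,v_2,\dots$ be supplied one at a
time. The $N_0$ probabilities $P(V_j=1|v^{j-1},\vy^\star)$ can be computed in
turn with $O(N_0^4)$ operations in all. The probabilities $P(V_j=1|v^{j-1})$
take $O(N_0\log N_0)$ operations in all.
\end{lemm}
\begin{IEEEproof}
We use $O(N_0)$ trellis states $(s,d)$. Here $s$ is the state of the input
process, and $d\in\{-4\ell,\dots,2N_0\}$ is the number of symbols output so
far, minus $\Delta$. Let the matrix $M(x)$ have the entry
$P(s',x|s)\sum_y p(y|x)$ from $(s,d)$ to $(s',d')$. The sum is over strings $y$
of length $d'-d$ such that $y_k=y^\star_{d+k}$ whenever $1\le d+k\le m$. Let
$\alpha(s,d)=\pi(s)P(\Delta=-d)$, and let $\kappa(s,d)$ be the indicator of
$d\ge m$. Summing over paths gives
\begin{equation}\label{eq:trellis}
 P(\vX=\vx,\vY^\star=\vy^\star)=\alpha\,M(x_1)\cdots M(x_{N_0})\,\kappa .
\end{equation}

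Suppose that each vector $\vx$ has weight
$\alpha M_1(x_1)M_2(x_2)\cdots\kappa$. The marginal weight of $\vx^-$, and the
weight of $\vx^+$ once $\vx^-$ is known, have the same form, with matrices
\begin{align*}
 M^-_j(a)&=\textstyle\sum_{b}M_{2j-1}(a\oplus b)M_{2j}(b),\\
 M^+_j(b)&=M_{2j-1}(x^-_j\oplus b)M_{2j}(b).
\end{align*}
Recurse first on $\vx^-$ and then on $\vx^+$. The $j$th leaf gives
$P(v^{j-1},V_j=b,\vy^\star)$ for $b=0,1$. Depth $\lambda$ of the recursion uses
$O(N_0)$ products of matrices with $O(N_0)$ rows and $O(2^\lambda)$ nonzero
entries per row. The total cost is
$\sum_{\lambda\le n_0}O(N_0^24^\lambda)=O(N_0^4)$. Without $\vy^\star$, drop
the coordinate $d$. The matrices then have constant size, and each depth costs
$O(N_0)$.
\end{IEEEproof}

Here and below, a ratio $0/0$ is read as $1/2$. This choice does not affect the
analysis.

\section{Encoding}\label{sec:encoding}
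Let $N=2^n$, $n_0=\lceil n\nu\rceil$, and $\Phi=N/N_0=2^{n_1}$. A vector $\vx$
of length $N$ is cut into blocks $\vx(1),\dots,\vx(\Phi)$ of length $N_0$, and
is sent as
\[
 \vg(1)\odot\vx(1)\odot\cdots\odot\vg(\Phi)\odot\vx(\Phi),\qquad
 \vg(i)=0^\ell1^{L_i}0^\ell .
\]
Of the guard bands $\vg(i)$ we need only that
\begin{equation}\label{eq:guards}
\begin{gathered}
 \ell=o(N_0),\qquad \ell^2/(N_0N^{\nu'})\to\infty,\\
 L_i\ge2\ell,\qquad \textstyle\sum_iL_i=o(N).
\end{gathered}
\end{equation}
The blocklength is then $\Lambda=(1+o(1))N$. The choice
$\ell=\lceil N_0/n\rceil$, $L_i=2\ell$ satisfies~\eqref{eq:guards} for all
$\nu'<\nu$ at once. The guard bands of~\cite{PT} also qualify, provided that
their parameter $\xi>0$ has $(1-2\xi)\nu>\nu'$. Indeed, there
$\ell=\Theta(N_0^{1-\xi})$, and for each $n_0<k\le n$ there are $2^{n-k}$ bands
with $2\ell\le L_i=O(2^{(1-\xi)k})$. For the extra band, take $L_1=2\ell$.

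To design the code, consider the \emph{ideal experiment} in which
$(\vX(i),\vY^\star(i))$, $1\le i\le\Phi$, are independent copies of
$(\vX,\vY^\star)$. Write $\mathsf Y$ for the list of all the $\vY^\star(i)$,
and let $\vU=\cA_n(\vX(1)\odot\cdots\odot\vX(\Phi))$. From now on, $P$ refers
to this experiment.

The first $n_0$ levels of $\cA_n$ do not mix different blocks. So, with
$\vV(i)=\cA_{n_0}(\vX(i))$, the vector $\vU$ is the concatenation of the
\emph{rows}
\begin{equation}\label{eq:rows}
 \cA_{n_1}\bigl(V_j(1),\dots,V_j(\Phi)\bigr),\qquad j=1,\dots,N_0 .
\end{equation}
Knowing the rows before row $j$ is the same as knowing $V^{j-1}(i)$ for all
$i$. Thus row $j$ is the transform of an i.i.d.\ source $V_j(i)$ with side
information $V^{j-1}(i)$, or $(V^{j-1}(i),\vY^\star(i))$ if $\mathsf Y$ is
known as well.

These sources change with $n$, so we need polarization to be uniform in the
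source. For a bit $V$ and a finitely valued $B$, put $p=P(V=1|B)$ and
$Z(V|B)=\E\bigl[2\sqrt{p(1-p)}\bigr]$. Since $\min\{p,1-p\}\le2\sqrt{p(1-p)}$,
and by Jensen's inequality,
\begin{equation}\label{eq:Z}
 \E\min\{p,1-p\}\le Z,\qquad \E|2p-1|\le\sqrt{1-Z^2}.
\end{equation}

\begin{lemm}\label{lemm:polar}
There is a sequence $\varepsilon_k\to0$ with the following property. Take
$\Phi=2^k$ independent copies of any pair $(V,B)$, and let $T_1,\dots,T_\Phi$
be the transform of the $\Phi$ bits. Put
\[
 Z_r=Z(T_r|T^{r-1},B(1),\dots,B(\Phi)),\quad
 \theta=2^{-\Phi^{1/2-\varepsilon_k}}.
\]
Then $Z_r\le\theta$ for a fraction at least $1-H(V|B)-\varepsilon_k$ of the
indices $r$, and $1-Z_r^2\le\theta$ for a fraction at least
$H(V|B)-\varepsilon_k$.
\end{lemm}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Take $\varepsilon=\varepsilon_{n_1}$ and the corresponding $\theta$. The
information set $\cI$ consists of the indices $r$ with
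\begin{equation}\label{eq:infoset}
 Z(U_r|U^{r-1},\mathsf Y)\le\theta,\qquad 1-Z(U_r|U^{r-1})^2\le\theta .
\end{equation}
If there are more than $NI_\infty$ such indices, we keep the first
$\lfloor NI_\infty\rfloor$.

The encoder and decoder share thresholds $\omega_1,\dots,\omega_N\in[0,1]$. The
encoder produces $u_1,\dots,u_N$ in order. For $r\in\cI$, the bit $u_r$ is the
next message bit. For $r\notin\cI$,
\begin{equation}\label{eq:shape}
 u_r=1\quad\text{if and only if}\quad\omega_r<P(U_r=1|u^{r-1}).
\end{equation}
It then sends $\vx=\cA_n^{-1}(\vu)$ with guard bands.

\section{Decoding}\label{sec:decoding}
The decoder first extracts $\Phi$ strings from the received word $\vy$, and
then runs SC decoding on them.

\subsection{Genie parsing}
A genie knows which input produced each received symbol. Let $\vD(i)$ be the
output of the suffix $1^\ell0^\ell$ of $\vg(i)$, and let $\vY(i)$ be the output
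of $\vx(i)$. The genie computes $R(i)$ and $\Delta(i)$ from $\vD(i)$, and crops
$\vY(i)$, as in Section~\ref{subsec:cropped}. These $2\Phi$ strings come from
disjoint sets of inputs. So the genie's results are exactly the outputs of
$\Phi$ independent uses of the cropped channel, with inputs
$\vx(1),\dots,\vx(\Phi)$.

\subsection{Receiver parsing}
The window \emph{at} $p$ is $(y_{p+1},\dots,y_{p+h})$. The receiver sets
$q_1=\lfloor2\beta\ell\rfloor$ and does the following for $i=1,\dots,\Phi$.
\begin{enumerate}
\item Find the least $p_i\ge q_i$ such that the window at $p_i$ is flagged.
\item Return the $m$ symbols that follow position $p_i+h+4\ell$.
\item Set $q_{i+1}=p_i+\lfloor\beta(N_0+3\ell)\rfloor$.
\end{enumerate}
It declares failure if it runs past the end of $\vy$. With a running count of
the zeros in the window, all this takes $O(\Lambda)$ operations.

\subsection{Agreement of the two parsings}
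\begin{lemm}\label{lemm:parse}
If the transmission is typical, the receiver returns the same $\Phi$ strings as
the genie.
\end{lemm}
\begin{IEEEproof}
Let the run of ones in $\vg(i)$ produce the received symbols in positions
$s_i+1,\dots,e_i$. Recall that $\beta\ell=4t$ and $1\le h\le t$. We show by
induction that
\begin{equation}\label{eq:induct}
 s_i+2t\le q_i\le s_i+5t ,
\end{equation}
and that the $i$th strings agree. For $i=1$, (T1) gives $|s_1-4t|\le t$, while
$q_1=\lfloor8t\rfloor$. So~\eqref{eq:induct} holds.

Assume~\eqref{eq:induct} for some $i$. By (T1), the first $2\ell$ ones of
$\vg(i)$ produce at least $7t$ symbols, so $s_i\le q_i\le e_i-h$. By (T2), no
window at a position in $[s_i,e_i-h]$ is flagged. By (T1), the last $\ell$ ones
and the $\ell$ zeros after them each produce at least $3t\ge h$ symbols. In
particular, the window at $e_i$ is flagged, by (T2). It follows that
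\begin{equation}\label{eq:stop}
 e_i-h<p_i\le e_i ,
\end{equation}
and that the window at $p_i$ is the first flagged window of $\vD(i)$.

Hence $\vD(i)$ ends at position $p_i+h+R(i)$, and $\vY(i)$ comes right after
it. Step~2 therefore skips exactly $4\ell-R(i)=\Delta(i)$ symbols of $\vY(i)$.
By (T1), $|\vY(i)|\ge\beta N_0-t\ge\Delta(i)+m$. So the $i$th strings agree.

Finally, $N_0+2\ell$ inputs lie between the runs of ones of $\vg(i)$ and
$\vg(i+1)$. By (T1), $s_{i+1}$ is within $t$ of $e_i+\beta(N_0+2\ell)$.
Together with~\eqref{eq:stop} and step~3, this gives
$3t-h\le q_{i+1}-s_{i+1}\le5t$. Thus~\eqref{eq:induct} holds for $i+1$.
\end{IEEEproof}

\subsection{Successive cancellation}
Let $\mathsf y$ be the list of parsed strings. The decoder finds
$\hat u_1,\dots,\hat u_N$ in order. For $r\notin\cI$, it
applies~\eqref{eq:shape} to $\hat u^{r-1}$. For $r\in\cI$, it takes the value
$b$ that maximizes $P(U_r=b|\hat u^{r-1},\mathsf y)$, with ties going to $0$.

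\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}
\emph{Rate.} Apply Lemma~\ref{lemm:polar} twice to row $j$
of~\eqref{eq:rows}, with $B=(V^{j-1},\vY^\star)$ and with $B=V^{j-1}$. The
fraction of its indices that satisfy both conditions in~\eqref{eq:infoset} is
at least
\[
 H(V_j|V^{j-1})-H(V_j|V^{j-1},\vY^\star)-2\varepsilon .
\]
Now sum over $j$. By the chain rule, and since $\vV$ is a bijective image of
$\vX$, at least $\Phi\,I(\vX;\vY^\star)-2\varepsilon N$ indices
satisfy~\eqref{eq:infoset}. By Lemma~\ref{lemm:info},
$|\cI|/\Lambda\to I_\infty$.

\emph{Complexity.} For $\Phi$ independent bits with given probabilities,
Ar\i kan's SC algorithm~\cite{Ari,AriS} computes the successive conditional
probabilities of their transform in $O(\Phi\log\Phi)$ operations. We process
the rows~\eqref{eq:rows} in order. Lemma~\ref{lemm:trellis}, run separately for
each block, supplies the $\Phi$ probabilities that row $j$ needs. The finished
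row in turn supplies the bit $v_j(i)$ to each block $i$. So the probabilities
in~\eqref{eq:shape} cost $O(N\log N)$ in all. Those conditioned on $\mathsf y$
cost $O(N\log N+\Phi N_0^4)$, which is $O(\Lambda^{1+3\nu})$ because
$N_0\le2N^\nu$.

\emph{Error probability.} For now, let the thresholds be independent and
uniform on $[0,1]$. Given $u^{r-1}$, the encoder's bit $u_r$ is then uniform if
$r\in\cI$, and has the law $P(\cdot|u^{r-1})$ otherwise. Couple $\vu$ with the
ideal $\vU$ bit by bit, optimally at each step. The first disagreement can
occur only at an index $r\in\cI$. By~\eqref{eq:Z} and~\eqref{eq:infoset}, it
occurs at a given such index with probability at most
\[
 \E\bigl|P(U_r=1|U^{r-1})-\tfrac12\bigr|\le\sqrt\theta .
\]
The genie's strings are obtained from $\vu$ through the same channel that gives
$\mathsf Y$ from $\vU$. So the pair formed by $\vu$ and the genie's strings is
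within total variation distance $N\sqrt\theta$ of $(\vU,\mathsf Y)$.

Call a pair $(\vu,\mathsf y)$ \emph{bad} if, for some $r\in\cI$, the decision
based on $(u^{r-1},\mathsf y)$ differs from $u_r$. By~\eqref{eq:Z}
and~\eqref{eq:infoset}, the pair $(\vU,\mathsf Y)$ is bad with probability at
most $N\theta$.

Suppose that the transmission is typical and the decoder errs. Its first wrong
bit has an index in $\cI$, since elsewhere it repeats the encoder's
computation. By Lemma~\ref{lemm:parse}, $\vu$ and the genie's strings then form
a bad pair. With Lemma~\ref{lemm:typical}, the error probability is therefore
at most
\begin{equation}\label{eq:error}
 3\Lambda^2e^{-c\ell^2/N_0}+N\sqrt\theta+N\theta .
\end{equation}
Fix thresholds for which the error probability is at most this average.

Since $\nu\le1/3$, we have $\Phi\ge N^{1-\nu}/2\ge N^{2\nu}/2$. Hence
$\theta\le2^{-N^{\nu-o(1)}}$. By~\eqref{eq:guards}, $\ell^2/N_0$ grows faster
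than $N^{\nu'}$. As $\Lambda=(1+o(1))N$, the sum~\eqref{eq:error} is below
$2^{-\Lambda^{\nu'}}$ for large $\Lambda$. \hfill$\blacksquare$

\medskip
\emph{Remark.} The rate and error analysis used only that the map
$\vX\mapsto\vV$ is a bijection. We may thus take $\vV=\vX$ and define $\vU$
by~\eqref{eq:rows}, which is the arrangement in~\cite{WSW}.
By~\eqref{eq:trellis}, the probability $P(x^j,\vy^\star)$ equals
\[
 \alpha M(x_1)\cdots M(x_j)\bigl(M(0)+M(1)\bigr)^{N_0-j}\kappa .
\]
One backward and one forward pass then cost $O(N_0^2)$ per block, and
$O(N_0)$ without $\vy^\star$. For this variant, Theorem~\ref{theo:main} holds
with decoding complexity $O(\Lambda^{1+\nu})$.

\appendix[Proof of Lemma~\ref{lemm:polar}]
The argument uses standard tools~\cite{Ari,AriS,KU}. Much sharper uniform
bounds for symmetric channels appear in~\cite{HAU,GX}. We import one fact, the
theorem of Ar\i kan and Telatar~\cite{ArT} for an erasure channel. Let
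$E_0\in[0,1]$ be fixed, and let $E_{j+1}$ be $E_j^2$ or $2E_j-E_j^2$ according
to independent fair coins. Then
\begin{equation}\label{eq:bec}
 P\bigl(E_j\le2^{-2^{bj}}\bigr)\to1-E_0\quad\text{for every }b<1/2 .
\end{equation}

One level of the transform turns two copies $(V,B)$, $(V',B')$ of a source into
a minus source, $V\oplus V'$ given $(B,B')$, and a plus source, $V'$ given
$(V\oplus V',B,B')$. By the chain rule, their conditional entropies average to
$H=H(V|B)$. Let $z=2\sqrt{p(1-p)}$, and let $z'$ be an independent copy of $z$.
Direct calculation gives $Z^+=Z^2$ and $Z^-=\E\sqrt{z^2+z'^2-z^2z'^2}$. The
square root is at most $z+z'-zz'$, and is convex in each variable. Hence
\begin{equation}\label{eq:step}
 Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2 .
\end{equation}
Also $Z^2\le H\le Z$, because the binary entropy of $p$ lies between $z^2$ and
$z$.

Choose signs by fair coins, and let $\zeta_s$ and $H_s$ be the two parameters
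after $s$ levels. Then $\E H_s=H$, and $\zeta_k$ is distributed as $Z_r$ for a
uniform index $r$. It suffices to prove the lemma for each fixed
$\varepsilon\in(0,1/2)$ and all $k\ge k_0(\varepsilon)$, with $k_0$ independent
of the source. We may then let $\varepsilon$ decrease slowly with $k$. Put
$\delta=\varepsilon/6$ and $s_0=\lceil4/\delta^3\rceil$.

By~\eqref{eq:step},
\[
 \E(1-\zeta_{s+1})^2\ge\E(1-\zeta_s)^2+\E\bigl[\zeta_s^2(1-\zeta_s)^2\bigr].
\]
The last terms sum to at most $1$ over all $s$, so one of them, with $s<s_0$,
is at most $1/s_0$. For this $s$, Markov's inequality gives
$P(\delta<\zeta_s<1-\delta)\le4/(\delta^2s_0)\le\delta$. Let
$w=P(\zeta_s\ge1-\delta)$. From $\zeta_s^2\le H_s\le\zeta_s$ we get
$w-2\delta\le H\le w+2\delta$. Therefore
\begin{equation}\label{eq:rough}
 P(\zeta_s\le\delta)\ge1-H-3\delta,\qquad w\ge H-2\delta .
\end{equation}

Now start the erasure process at $E_0=2\delta$. Both of its maps are increasing
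on $[0,1]$. If $\zeta_s\le\delta$, then~\eqref{eq:step} gives
$\zeta_{s+j}\le E_j$ when both processes use the same coins. For $G=1-Z^2$,
\eqref{eq:step} gives $G^+=2G-G^2$ and $G^-\le G^2$. So if
$\zeta_s\ge1-\delta$, then $1-\zeta_{s+j}^2\le E_j$ when the processes use
opposite coins.

Apply~\eqref{eq:bec} with $b=(1-\varepsilon)/2$ and $j=k-s\ge k-s_0$. For all
$k$ beyond a bound that depends only on $\varepsilon$, we have
$bj\ge(1/2-\varepsilon)k$ and $P(E_j\le\theta)\ge1-3\delta$.
With~\eqref{eq:rough}, this yields
\begin{align*}
 P(\zeta_k\le\theta)&\ge1-H-6\delta,\\
 P(1-\zeta_k^2\le\theta)&\ge H-5\delta .
\end{align*}
Since $6\delta=\varepsilon$, the lemma follows. \hfill$\blacksquare$

\end{document}
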